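\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\textbf{The energy principle for Riesz kernels of arbitrary order\\
and measures of infinite standard energy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{12pt}

{\footnotesize\textbf{Abstract.} Let $\kappa(x,y)=|x-y|^{\alpha-n}$,
$0<\alpha<n$, and let $\mu$ be a bounded real or complex measure on
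$\R^n$ which charges no set of zero capacity. The Gauss integral
$\int\re(\kappa\mu\,d\bar\mu)$ may exist although $|\mu|$ has infinite
energy, as happens for condensers with touching plates. We ask whether
it is then nonnegative and controls the weak (Deny--Schwartz) energy of
$\mu$. We prove that this energy principle is equivalent to a
uniqueness theorem, to a domination principle, and to a bound for
induced charges. For complex measures all four hold if and only if
$\psi(\alpha/2)+\psi((n-\alpha)/2)\leqslant\psi(1)+\psi(n/2)$, where
$\psi=\Gamma'/\Gamma$. For real measures they hold under the same
condition, and fail if the unit sphere has energy less than $1/2$. In
either case they hold for every order exactly when $n\leqslant7$, and
in every dimension exactly when $\alpha\leqslant2$. For each
$n\geqslant8$ and suitable $\alpha$ we construct a real measure of
total mass $1$ whose potential vanishes on its support, except at one
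uncharged point.

\smallskip
\noindent 2020 Mathematics Subject Classification: Primary 31C15;
Secondary 31B15.

\noindent Key words: standard and weak Riesz energy, Deny--Schwartz
energy, energy principle, domination principle, condensers with
touching plates.\par}

\section{Introduction}

Let an integer $n\geqslant3$ and an order $\alpha\in(0,n)$ be given.
Write $q:=n-\alpha$ and $\kappa(x,y):=|x-y|^{-q}$, and let $\kappa\mu$
be the potential of a measure $\mu$ on $\R^n$. The classical
\textsl{energy principle\/} states that
\begin{equation}\label{classical}
\int\kappa\mu\,d\bar\mu>0\text{ \ for every\ }\mu\ne0
\end{equation}
of finite \textsl{standard\/} energy, that is, with
$\int\kappa|\mu|\,d|\mu|<\infty$ \cite[Chapter~I]{L}. The Hilbert space
methods of potential theory rest on this fact.

The hypothesis on $|\mu|$ is much stronger than what is needed for the
integral in (\ref{classical}) to make sense. A condenser measure, for
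instance, has potential $1$ on one plate and $0$ on the other, so the
integral is just the charge of the first plate. Fuglede and Zorii
\cite{FZ2} showed that, when the plates touch, its standard energy can
nevertheless be infinite. They therefore work with the \textsl{weak\/}
energy $\dot E(\mu)$ of \cite{FZ1}, a constant multiple of the squared
$L^2$ norm of the potential of order $\alpha/2$. For bounded measures
this agrees with the Deny--Schwartz energy \cite{D}. Their computation
of weak energies goes through balayage and the $\alpha$-Green kernel,
and is confined to $\alpha\leqslant2$. In the same range they use the
uniqueness theorem \cite[p.~178, Remark]{L}, by which a signed measure
charging no set of zero capacity is determined by its potential on a
closed set carrying it.

This raises the following question. \textsl{If the integral in\/
{\rm(\ref{classical})} merely exists, must it be positive, and must the
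weak energy be finite?} Brezis and Browder \cite{BB} identified such
integrals with duality pairings in Sobolev spaces of higher order, but
under the assumption that the energies are finite, which here is the
point at issue. For $\alpha\leqslant2$ one can truncate the potential,
as in Kato's inequality \cite{K}. For $\alpha>2$ that tool is lost,
together with the maximum principle.

We show that the answer depends on the dimension. Put
$\psi:=\Gamma'/\Gamma$ and
\begin{align}
\label{Delta}
\Delta(n,\alpha)&:=\psi\Bigl(\frac\alpha2\Bigr)+
\psi\Bigl(\frac{n-\alpha}2\Bigr)-\psi(1)-\psi\Bigl(\frac n2\Bigr),\\
\label{V}
V(n,\alpha)&:=\frac{\Gamma(n/2)\,\Gamma(\alpha-1)}
{\Gamma(\alpha/2)\,\Gamma\bigl((n+\alpha)/2-1\bigr)}\qquad(\alpha>1).
\end{align}
The latter is the energy of the uniform probability measure on the unit
sphere. Theorem~\ref{th-equiv} shows that the extended energy principle
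is equivalent to three other assertions. One of them is the inequality
\[|\kappa\mu|\leqslant\kappa\bigl(|\mu|\big|_P\bigr),\]
where, for real $\mu$, $P$ is the set on which the potential is nonzero
and has the same sign as the charge. It serves as a domination principle
for kernels of order greater than $2$. By Theorem~\ref{th-complex}, for
\textsl{complex\/} measures these assertions hold if and only if
$\Delta(n,\alpha)\leqslant0$. By Theorem~\ref{th-real}, for
\textsl{real\/} measures they hold if $\Delta(n,\alpha)\leqslant0$ and
fail if $V(n,\alpha)<1/2$. Consequently, in both settings, they are
valid for all orders if and only if $n\leqslant7$
(Corollary~\ref{cor-dim}).

Example~\ref{ex} describes the failure. It is a condenser made of
concentric spheres, with plates touching at the centre, which holds a
nonzero charge while both plates are at potential zero.

\begin{rem}The inequality of Lemma~\ref{l-pos} is, up to a Kelvin
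transformation, the \textsl{weighted positivity\/} of
$(-\Delta)^{\alpha/2}$. This notion is due to Maz'ya, who determined
when it holds for even $\alpha$ and deduced from it that capacitary
potentials lie between $0$ and $2$, see \cite{M}. Eilertsen \cite{E}
treated the fractional orders $\alpha<2$ and $\alpha\geqslant n-2$.
From this circle of ideas we borrow the separation of variables in
Section~\ref{sec-orders} and the deduction just mentioned. Testing an
equation with measure data against bounded solutions of the adjoint
equation, as in Section~\ref{sec-equiv}, is Stampacchia's method
\cite{St}.\end{rem}

\begin{rem}For real measures our classification is not complete. We do
not decide the pairs $(n,\alpha)$ with $\Delta>0$ and $V\geqslant1/2$;
see Remark~\ref{rem-gap}.\end{rem}

\section{Preliminaries}

Let $\F$ be $\R$ or $\C$, and let $m$ be Lebesgue measure. All measures
other than $m$ are $\F$-valued and bounded unless stated otherwise, and
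$\|\mu\|:=|\mu|(\R^n)$. Write $\kappa_y:=\kappa(\cdot,y)$, and let
$\varepsilon_y$ be the unit mass at $y$. The abbreviation `n.e.' means
outside a set of zero inner $\alpha$-Riesz capacity.

By the Riesz composition formula \cite[Chapter~I, Section~1]{L}, there
is a positive multiple $k$ of $|x|^{\alpha/2-n}$ with $k*k=|x|^{-q}$.
Write $k\mu:=k*\mu$. The \textsl{weak energy\/} of $\mu$ is
\[\dot E(\mu):=\int|k\mu|^2\,dm\in[0,\infty].\]
Since $k\in L^1(m)+L^2(m)$, the Fourier transform of $k\mu$ is a
constant multiple of $|\xi|^{-\alpha/2}\hat\mu(\xi)$. Hence
$\dot E(\mu)$ is the Deny--Schwartz energy up to a constant factor. The
Fourier transform also shows that $\mu=0$ whenever $k\mu$ or
$\kappa\mu$ vanishes $m$-a.e. By Fubini's theorem,
\begin{equation}\label{mutual}
\int k\mu\,k\nu\,dm=\int\kappa\mu\,d\nu=\int\kappa\nu\,d\mu
\text{ \ if \ }\int\kappa|\nu|\,d|\mu|<\infty.
\end{equation}

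Let $\mathcal T:=L^1(m)\cap L^\infty(m)$. We identify
$\chi\in\mathcal T$ with the measure $\chi m$; the potential
$\kappa|\chi|$ is bounded. Every $f\in C_0^\infty(\R^n)$ equals $k\chi$
for some $\chi\in\mathcal T$, namely for a multiple of
$(-\Delta)^{\alpha/4}f$.

\begin{defn}A measure $\mu$ is \textsl{admissible\/} if
$\kappa|\mu|<\infty$ holds $|\mu|$-a.e. For such $\mu$ write
$\mu=e|\mu|$ with $|e|=1$, and define
\[\gamma_\mu:=\re(\bar e\,\kappa\mu),\qquad
G(\mu):=\int\gamma_\mu\,d|\mu|.\]
We call $G(\mu)$ the \textsl{Gauss integral\/} of $\mu$, whenever it
exists. For real $\mu$ it is $\int\kappa\mu\,d\mu$.\end{defn}

A positive measure $\lambda$ of compact support is said to be
\textsl{regular\/} if
\begin{equation}\label{reg}
\lim_{r\to0}\,\sup_{x\in\R^n}\int_{|x-y|<r}\kappa(x,y)\,d\lambda(y)=0.
\end{equation}
If $E$ is a compact set carrying such $\lambda$, then
$g\mapsto\kappa(g\lambda)$ is a compact operator from
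$L^\infty(\lambda)$ to $C(E)$. Indeed, it is the norm limit of the
operators with the continuous kernels $\min\{\kappa,r^{-q}\}$. For the
same reason $\kappa(g\lambda)$ is bounded and continuous on $\R^n$.

\begin{lem}\label{l-exh}Let\/ $\mu$ be admissible and\/ $N$ a Borel
set. There are compact sets\/ $E_1\subset E_2\subset\dots\subset N$
such that\/ $|\mu|(N\setminus E_j)\to0$, the potential\/ $\kappa|\mu|$
is bounded on each\/ $E_j$, and each\/ $|\mu|\big|_{E_j}$ is
regular.\end{lem}

\begin{proof}The integrals $\int_{|x-y|<1/i}\kappa(x,y)\,d|\mu|(y)$
decrease to $0$ as $i\to\infty$ wherever $\kappa|\mu|(x)<\infty$. By
Egorov's theorem there is a compact $E\subset N$, with
$|\mu|(N\setminus E)$ as small as we please, on which $\kappa|\mu|$ is
bounded and this convergence is uniform. Put $\lambda:=|\mu|\big|_E$.
If $x'$ is a point of $E$ nearest to $x\in\R^n$, then
$|x'-y|\leqslant2|x-y|$ for $y\in E$. Hence
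\[\int_{|x-y|<r}\kappa(x,y)\,d\lambda(y)\leqslant
2^q\int_{|x'-y|<2r}\kappa(x',y)\,d\lambda(y),\]
and $\lambda$ is regular. Finite unions of such sets $E$ give the
required sequence.\end{proof}

Regular measures have finite energy, so an admissible measure charges
no Borel set of zero capacity. The converse also holds, because
$\kappa|\mu|$ is finite n.e.\ \cite[Chapter~III, Section~1]{L}. Thus
the admissible measures are the bounded $c_\alpha$-absolutely
continuous ones, in the terminology of \cite{FZ2}.

\section{Media and induced charges}

\begin{defn}A \textsl{medium\/} is a triple $(E,\lambda,a)$, where $E$
is compact, $\lambda$ is a regular measure carried by $E$, and
$a:E\to\F$ is a bounded Borel function with $\re a\geqslant0$.\end{defn}

A medium replaces a grounded conductor, which formally corresponds to
$a=\infty$. The charge induced on it, described in the next lemma,
takes over the role of the swept measure (with the opposite sign).

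\begin{lem}\label{l-S}For every bounded Borel function\/ $f$ on\/ $E$
there is a unique measure\/ $Sf=g\lambda$, $g\in L^\infty(\lambda)$,
such that
\begin{equation}\label{S}Sf=-a\,(f+\kappa Sf)\,\lambda.\end{equation}
The operator\/ $S$ is linear, $\|Sf\|\leqslant C\sup_E|f|$, and
\begin{equation}\label{recip}\int f_1\,dSf_2=\int f_2\,dSf_1.
\end{equation}\end{lem}

\begin{proof}We have to solve $g+a\kappa(g\lambda)=-af$ in
$L^\infty(\lambda)$. By the Fredholm alternative it suffices to show
that $f=0$ implies $g=0$. In that case (\ref{mutual}) gives
\[\dot E(g\lambda)=\re\int\kappa(g\lambda)\,\bar g\,d\lambda=
-\int|\kappa(g\lambda)|^2\re a\,d\lambda\leqslant0,\]
so $g\lambda=0$. Next, with $F_i:=f_i+\kappa Sf_i$ we have
\[\int f_1\,dSf_2=-\int aF_1F_2\,d\lambda-\int\kappa Sf_1\,dSf_2,\]
and the right-hand side is symmetric in the two indices.\end{proof}

For $y\notin E$ and $\chi\in\mathcal T$ define
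\begin{equation}\label{theta}
\vartheta(y):=1+(S\kappa_y)(E),\qquad
\varphi_\chi:=\kappa\chi+\kappa(S\kappa\chi).
\end{equation}
Thus $\vartheta(y)$ is the total mass of $\varepsilon_y$ together with
the charge it induces, while $\varphi_\chi$ is the potential of $\chi$
together with the charge it induces. Note that $\varphi_\chi$ is
bounded and that $S\kappa\chi=-a\varphi_\chi\lambda$.

\begin{lem}\label{l-id}For every\/ $\chi\in\mathcal T$,
\begin{equation}\label{diss}
\int|\varphi_\chi|^2\re a\,d\lambda\leqslant\tfrac14\dot E(\chi).
\end{equation}
If moreover\/ $\lambda=|\mu|\big|_E$, where\/ $\mu=e|\mu|$ is
admissible and\/ $\kappa|\mu|$ is bounded on\/ $E$, then
\begin{equation}\label{id}
\int\chi\,\kappa\mu\,dm=\int\varphi_\chi\,(e+a\kappa\mu)\,d\lambda+
\int_{\R^n\setminus E}\varphi_\chi\,d\mu.
\end{equation}\end{lem}

\begin{proof}For $\sigma:=\chi m-a\varphi_\chi\lambda$ we have
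$\kappa\sigma=\varphi_\chi$. Hence, by (\ref{mutual}),
\[\dot E(\sigma)+\int|\varphi_\chi|^2\re a\,d\lambda=
\re\int\varphi_\chi\bar\chi\,dm\leqslant
\dot E(\sigma)^{1/2}\dot E(\chi)^{1/2}\leqslant
\dot E(\sigma)+\tfrac14\dot E(\chi),\]
which is (\ref{diss}). To obtain (\ref{id}), integrate the identity
$\kappa\chi=\varphi_\chi+\kappa(a\varphi_\chi\lambda)$ with respect to
$\mu$ and apply (\ref{mutual}).\end{proof}

\section{Statements of the results}

Consider the following four assertions, in which all measures and media
are $\F$-valued.
\begin{itemize}
\item[(E)] \textsl{Energy principle.} If $\mu$ is admissible and
$\gamma_\mu^+\in L^1(|\mu|)$, then $\gamma_\mu\in L^1(|\mu|)$ and
\[\dot E(\mu)\leqslant G(\mu).\]
Equality holds if $\kappa\mu\in L^1(|\mu|)$, and hence always for real
$\mu$.
\item[(D)] \textsl{Domination principle.} For every admissible $\mu$,
\[|\kappa\mu|\leqslant\kappa\bigl(|\mu|\big|_{\{\gamma_\mu>0\}}\bigr)
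\quad m\text{-a.e.\ on\ }\R^n.\]
\item[(U)] \textsl{Uniqueness theorem.} If $\mu$ is admissible and
$\gamma_\mu\leqslant0$ holds $|\mu|$-a.e., then $\mu=0$.
\item[(S)] \textsl{Screening principle.} For every medium
$(E,\lambda,a)$ and every $y\notin E$ we have $|\vartheta(y)|\leqslant1$.
\end{itemize}

\begin{thm}\label{th-equiv}For any given\/ $n$, $\alpha$ and\/ $\F$,
the assertions\/ {\rm(E)}, {\rm(D)}, {\rm(U)} and\/ {\rm(S)} are
equivalent.\end{thm}

Recall that $\Delta$ and $V$ are defined by (\ref{Delta}) and
(\ref{V}).

\begin{thm}\label{th-complex}For\/ $\F=\C$ the four assertions hold if
and only if\/ $\Delta(n,\alpha)\leqslant0$.\end{thm}

\begin{thm}\label{th-real}For\/ $\F=\R$ the four assertions hold if\/
$\Delta(n,\alpha)\leqslant0$. They fail if\/ $\alpha>1$ and\/
$V(n,\alpha)<1/2$. In the latter case there are real admissible
measures\/ $\mu$ and\/ $\nu$ of compact support such that
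\begin{itemize}
\item[\rm(a)] $\mu(\R^n)=1$, and\/ $\kappa\mu=0$ at all points of the
support of\/ $\mu$ but one;
\item[\rm(b)] $\kappa\nu\in L^\infty(|\nu|)$ and\/
$\int\kappa\nu\,d\nu<0$.
\end{itemize}\end{thm}

Theorem~\ref{th-equiv} is proved in Section~\ref{sec-equiv}.
Theorem~\ref{th-complex} and the first assertion of
Theorem~\ref{th-real} are proved in Section~\ref{sec-orders}, and the
rest of Theorem~\ref{th-real} in Section~\ref{sec-ex}.

\begin{cor}\label{cor-dim}Let\/ $\F$ be\/ $\R$ or\/ $\C$. Given\/ $n$,
the four assertions hold for all\/ $\alpha\in(0,n)$ if and only if\/
$n\leqslant7$. Given\/ $\alpha$, they hold in all dimensions\/
$n>\alpha$ if and only if\/ $\alpha\leqslant2$.\end{cor}

\begin{proof}Since $\psi$ is concave,
$\Delta(n,\alpha)\leqslant2\psi(n/4)-\psi(1)-\psi(n/2)$. The right-hand
side increases with $n$, because $\psi'$ decreases. For $n=7$ it equals
$\pi-4\log2-2/5<0$. If $n\geqslant9$, then $V(n,4)=4/n<1/2$. Finally,
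$V(8,4)=1/2$ and
\[\frac{\partial}{\partial\alpha}\log V(8,\alpha)\Big|_{\alpha=4}=
\psi(3)-\tfrac12\psi(2)-\tfrac12\psi(5)=-\tfrac1{24},\]
so $V(8,\alpha)<1/2$ for $\alpha$ slightly greater than $4$.

If $\alpha\leqslant2$, then $\Delta<0$ because $\psi$ increases. If
$\alpha>2$, then $V(n,\alpha)\to0$ as $n\to\infty$.\end{proof}

\begin{cor}\label{cor-cond}Suppose\/ $\Delta(n,\alpha)\leqslant0$, and
let\/ $A_1,A_2$ be arbitrary disjoint Borel sets. There is at most one
real admissible measure\/ $\theta$ carried by\/ $A_1\cup A_2$ with\/
$\kappa\theta=1$ n.e.\ on\/ $A_1$ and\/ $\kappa\theta=0$ n.e.\ on\/
$A_2$. Its weak energy is finite and equals\/ $\theta(A_1)$.\end{cor}

\begin{proof}Apply (U) to the difference of two such measures, and (E)
to $\theta$.\end{proof}

\section{On the equivalence of the four principles}\label{sec-equiv}

The implications (E)$\Rightarrow$(U) and (D)$\Rightarrow$(U) are
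immediate, since either $\dot E(\mu)=0$ or $\kappa\mu=0$ $m$-a.e.\
forces $\mu=0$. We shall prove that (S) implies both (D) and (E), and
that (U) implies (S).

\subsection{The screening principle implies the domination principle}

\begin{lem}\label{l-Kelvin}If\/ {\rm(S)} holds, then for every medium
and every\/ $\chi\in\mathcal T$,
\[|\varphi_\chi|\leqslant\kappa|\chi|\text{ \ on\ }\R^n\setminus E.\]
\end{lem}

\begin{proof}Fix $y\notin E$ and put $\tau:=\varepsilon_y+S\kappa_y$.
By (\ref{recip}) and (\ref{mutual}),
\[\varphi_\chi(y)=\kappa\chi(y)+\int\kappa_y\,dS\kappa\chi=
\int\kappa\chi\,d\tau=\int\chi\,\kappa\tau\,dm.\]
It is therefore enough to show that
\begin{equation}\label{green}
|\kappa\tau(x)|\leqslant\kappa(x,y)\text{ \ for all\ }x\ne y.
\end{equation}

Suppose first that $x\notin E$, and let $z\mapsto z^*$ be the inversion
in the unit sphere centred at $x$. Let $\tau^*$ and $\lambda^*$ be the
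images of $|z-x|^{-q}\,d\tau(z)$ and $|z-x|^{-2q}\,d\lambda(z)$, and
put $a^*(z^*):=a(z)$. The inversion is bi-Lipschitz near $E$, so
$(E^*,\lambda^*,a^*)$ is a medium. Since
$\kappa\tau^*(z^*)=|z-x|^q\kappa\tau(z)$, the relation
$\tau=\varepsilon_y-a(\kappa\tau)\lambda$ becomes
\[\tau^*=\kappa(x,y)\,\varepsilon_{y^*}-a^*(\kappa\tau^*)\lambda^*.\]
Hence $|\tau^*(\R^n)|\leqslant\kappa(x,y)$, by (S) and the uniqueness
in Lemma~\ref{l-S}. As $\tau^*(\R^n)=\kappa\tau(x)$, this is
(\ref{green}).

If $x\in E$, restrict the medium to
$E_r:=\{z\in E:|z-x|\geqslant r\}$, and let $\tau_r$ correspond to the
restricted medium. On $E$ we have
\[(I+T_r)\kappa\tau_r=\kappa_y=(I+T)\kappa\tau,\]
where $T_rf:=\kappa(af\lambda|_{E_r})$ and $Tf:=\kappa(af\lambda)$ act
on $C(E)$. By (\ref{reg}), $T_r\to T$ in norm as $r\to0$. The operator
$I+T$ is injective: if $f=-Tf$, then $-af\lambda=S0=0$, and so $f=0$.
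As $T$ is compact, $I+T$ is invertible. Thus
$\kappa\tau_r(x)\to\kappa\tau(x)$, and (\ref{green}) follows from the
case already treated.\end{proof}

Assume (S), and let $\mu=e|\mu|$ be admissible. Write
$w:=\bar e\,\kappa\mu$, so that $\gamma_\mu=\re w$. Let $E$ be one of
the sets given by Lemma~\ref{l-exh} for $N:=\{\gamma_\mu\leqslant0\}$.
For $\varepsilon>0$ consider the medium with $\lambda:=|\mu|\big|_E$
and $a:=1/(\varepsilon-w)$. Then $e+a\kappa\mu=\varepsilon ae$ on $E$,
and therefore
\[\frac{|e+a\kappa\mu|^2}{\re a}=
\frac{\varepsilon^2}{\varepsilon-\gamma_\mu}\leqslant\varepsilon.\]
By (\ref{id}), the Cauchy--Schwarz inequality, (\ref{diss}) and
Lemma~\ref{l-Kelvin},
\[\Bigl|\int\chi\,\kappa\mu\,dm\Bigr|\leqslant
\tfrac12\bigl(\varepsilon\|\mu\|\dot E(\chi)\bigr)^{1/2}+
\int_{\R^n\setminus E}\kappa|\chi|\,d|\mu|.\]
Let $\varepsilon\to0$, and let $E$ exhaust $N$. This gives
\[\Bigl|\int\chi\,\kappa\mu\,dm\Bigr|\leqslant
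\int|\chi|\,\kappa\bigl(|\mu|\big|_{\{\gamma_\mu>0\}}\bigr)\,dm
\text{ \ for all\ }\chi\in\mathcal T,\]
which is (D).

\subsection{The screening principle implies the energy principle}

Assume (S), and let $\mu=e|\mu|$ be admissible with
$\gamma_\mu^+\in L^1(|\mu|)$. Write $u:=\kappa\mu$ and $w:=\bar eu$,
and define
\[z:=\begin{cases}1+|w|&\text{if }u\in L^1(|\mu|),\\
1+|\gamma_\mu|-i\im w&\text{otherwise},\end{cases}
\qquad a:=\frac1z,\qquad h:=e+au.\]
Then $a$ is $\F$-valued, $|a|\leqslant1$ and $\re a>0$. The function
\[\frac{|h|^2}{\re a}=\frac{|z+w|^2}{\re z}\]
is at most $1+4|w|$ in the former case and at most $1+4\gamma_\mu^+$ in
the latter. Hence $Y:=(0,h/\re a)$ belongs to the Hilbert space
\[\mathcal H:=L^2(m)\oplus L^2\bigl((\re a)|\mu|\bigr).\]

Choose $E_j$ by Lemma~\ref{l-exh} with $N=\R^n$, and put
$\lambda_j:=|\mu|\big|_{E_j}$. Let $S_j$ and $\varphi_{\chi,j}$ refer
to the medium $(E_j,\lambda_j,a)$. The function $h$ is bounded on
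$E_j$, so we may define
\[\sigma_j:=h\lambda_j+S_j\kappa(h\lambda_j),\qquad
u_j:=\kappa\sigma_j.\]
By (\ref{S}),
\begin{equation}\label{sigma}\sigma_j=(h-au_j)\lambda_j.\end{equation}
By (\ref{mutual}) and (\ref{recip}),
$\int\chi u_j\,dm=\int\varphi_{\chi,j}\,h\,d\lambda_j$ for
$\chi\in\mathcal T$. Comparing this with (\ref{id}) and using
Lemma~\ref{l-Kelvin}, we get
\begin{equation}\label{conv}
\Bigl|\int\chi\,(u-u_j)\,dm\Bigr|\leqslant
\int_{\R^n\setminus E_j}\kappa|\chi|\,d|\mu|\to0\text{ \ as\ }j\to\infty.
\end{equation}

Put $X_j:=(k\sigma_j,1_{E_j}u_j)\in\mathcal H$. From (\ref{mutual}) and
(\ref{sigma}),
\begin{equation}\label{Xj}
\|X_j\|^2=\re\int u_j\,d\bar\sigma_j+\int|u_j|^2\re a\,d\lambda_j=
\re\int u_j\bar h\,d\lambda_j=\re\langle X_j,Y\rangle.
\end{equation}
Thus $\|X_j\|\leqslant\|Y\|$. After passing to a subsequence, $X_j$
converges weakly to some $X=(g,v)$.

We claim that $X=(k\mu,u)$. If $f=k\chi\in C_0^\infty(\R^n)$ with
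$\chi\in\mathcal T$, then by (\ref{mutual}) and (\ref{conv})
\[\int fg\,dm=\lim_{j\to\infty}\int\chi u_j\,dm=\int\chi u\,dm=
\int f\,k\mu\,dm.\]
Hence $k\mu=g\in L^2(m)$. Next let $f$ be a bounded Borel function on
some $E_i$. Since $\re a$ is bounded away from $0$ on $E_i$,
\[\int fv\,d\lambda_i=\lim_{j\to\infty}\int fu_j\,d\lambda_i=
\lim_{j\to\infty}\int k(f\lambda_i)\,k\sigma_j\,dm=
\int k(f\lambda_i)\,k\mu\,dm=\int fu\,d\lambda_i.\]
So $v=u$ holds $|\mu|$-a.e., and the claim is proved.

In particular, $|u|^2\re a$ and $u\bar h$ are $|\mu|$-integrable. Since
$\re(u\bar h)=\gamma_\mu+|u|^2\re a$, we obtain
$\gamma_\mu\in L^1(|\mu|)$ and
\begin{equation}\label{defect}
G(\mu)-\dot E(\mu)=\re\langle X,Y\rangle-\|X\|^2.
\end{equation}
The right-hand side is nonnegative, by (\ref{Xj}) and the weak lower
semicontinuity of the norm.

If $u\in L^1(|\mu|)$, then $a$ is real, and (\ref{mutual}) and
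(\ref{sigma}) yield
\[\langle X,X_j\rangle=\int u\,d\bar\sigma_j+\int au\bar u_j\,d\lambda_j
=\int_{E_j}u\bar h\,d|\mu|.\]
Letting $j\to\infty$ gives $\|X\|^2=\langle X,Y\rangle$, so both sides
of (\ref{defect}) vanish. This proves (E).

\subsection{The uniqueness theorem implies the screening principle}

If $|\vartheta(0)|>1$, then a charge at the origin, seen from afar
through the medium, appears amplified. We place infinitely many
shrinking copies of the medium inside one another. A fixed charge seen
from outside is then sustained by a source that tends to zero. The next
lemma makes this precise, in a form which also serves in
Section~\ref{sec-ex}. We denote by $\mathfrak M(E)$ the Banach space of
$\F$-valued measures on $E$.

\begin{lem}\label{l-nest}Let\/ $E$ be a compact set with\/ $0\notin E$,
and let\/ $S:C(E)\to\mathfrak M(E)$ be any bounded linear operator such
that\/ $\vartheta:=1+(S\kappa_0)(E)$ satisfies\/ $|\vartheta|>1$. For
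every sufficiently small\/ $\delta>0$ there are\/
$\sigma_0,\sigma_1,\ldots\in\mathfrak M(E)$ with\/
$\sum_j\|\sigma_j\|<\infty$ and\/ $\sum_j\sigma_j(E)=1$ such that
\begin{equation}\label{nest}
\sigma_j=Sf_j,\text{ \ where \ }
f_j(x):=\sum_{i\ne j}\int|x-\delta^{i-j}y|^{-q}\,d\sigma_i(y).
\end{equation}\end{lem}

\begin{proof}Fix $\varrho$ with $1/|\vartheta|<\varrho<1$. Let
$\mathcal X$ be the Banach space of sequences
$\sigma=(\sigma_j)_{j\geqslant0}$ in $\mathfrak M(E)$ with finite norm
$\|\sigma\|_{\mathcal X}:=\sup_j\varrho^{-j}\|\sigma_j\|$. Put
$s_j:=\sum_{i\geqslant j}\sigma_i(E)$, and define linear maps from
$\mathcal X$ to $\mathcal X\times\F$ by
\[\Phi_\delta\sigma:=\bigl((\sigma_j-Sf_j)_j,\,s_0\bigr),\qquad
\Phi_0\sigma:=\bigl((\sigma_j-s_{j+1}S\kappa_0)_j,\,s_0\bigr).\]
For $x,y\in E$ and small $\delta$ we have
\[\bigl||x-\delta^{i-j}y|^{-q}-|x|^{-q}\bigr|\leqslant C\delta\quad(i>j),
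\qquad|x-\delta^{i-j}y|^{-q}\leqslant C\delta^{q(j-i)}\quad(i<j).\]
Consequently
\[\sup_E|f_j-s_{j+1}\kappa_0|\leqslant C\varrho^j\|\sigma\|_{\mathcal X}
\Bigl(\frac\delta{1-\varrho}+\sum_{l\geqslant1}(\delta^q/\varrho)^l\Bigr),\]
and so $\Phi_\delta\to\Phi_0$ in operator norm as $\delta\to0$.

We show that $\Phi_0$ is bijective. If $\Phi_0\sigma=(\eta,c)$, then
taking total masses gives
$s_j-s_{j+1}=\eta_j(E)+(\vartheta-1)s_{j+1}$. Hence
\[s_0=c,\qquad s_{j+1}=\frac{s_j-\eta_j(E)}\vartheta,\qquad
\sigma_j=\eta_j+s_{j+1}S\kappa_0,\]
which determines $\sigma$. Conversely, given $(\eta,c)$, define $s_j$
and $\sigma_j$ by these formulae. As $\varrho|\vartheta|>1$, we have
$s_j=O(\varrho^j)$. Thus $\sigma\in\mathcal X$, and since
$\sigma_j(E)=s_j-s_{j+1}$, the $s_j$ are its tail sums. Therefore
$\Phi_0\sigma=(\eta,c)$.

It follows that $\Phi_\delta$ is invertible for small $\delta$, and
$\sigma:=\Phi_\delta^{-1}(0,1)$ is as required.\end{proof}

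Take $\delta$ so small that, in addition, the sets $\delta^jE$ are
pairwise disjoint. Let $\mu$ be the sum of the images of the $\sigma_j$
under $x\mapsto\delta^jx$. Then $\mu(\R^n)=1$, and
\begin{equation}\label{scaled}
\delta^{jq}\,\kappa\mu(\delta^jx)=f_j(x)+\kappa\sigma_j(x)
\end{equation}
at each $x\in E$ where $\kappa|\sigma_j|$ is finite. At such points
$\kappa|\mu|(\delta^jx)$ is finite as well.

Now suppose that (S) fails. After a translation, there is a medium with
$0\notin E$ and $|\vartheta(0)|>1$. Apply the above to its operator
$S$. The resulting measure $\mu$ is admissible and nonzero. By
(\ref{S}), $\sigma_j=-a(f_j+\kappa\sigma_j)\lambda$. Since
$\re a\geqslant0$, this and (\ref{scaled}) show that
$\gamma_\mu\leqslant0$ holds $|\mu|$-a.e. Hence (U) fails, and
Theorem~\ref{th-equiv} is proved.\qed

\section{Description of the orders for which the principles hold}
\label{sec-orders}

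Let $Y$ be a spherical harmonic of degree $l$, extended homogeneously of
degree $0$. For $0<\re\zeta<n$, the Fourier transform of
$|x|^{\zeta-n}Y$ is
\[i^{-l}\pi^{n/2}2^\zeta\,
\frac{\Gamma\bigl((l+\zeta)/2\bigr)}{\Gamma\bigl((l+n-\zeta)/2\bigr)}\,
|\xi|^{-\zeta}Y,\]
see \cite[Chapter~IV, Section~4]{SW}. For $0<\re\zeta<q$ this yields
the classical formula
\begin{equation}\label{power}
\int\kappa(x,y)\,|y|^{\zeta-n}Y(y)\,dm(y)=c_l(\zeta)\,|x|^{\zeta-q}Y(x),
\quad x\ne0,
\end{equation}
in which the integral converges absolutely and
\[c_l(\zeta):=\pi^{n/2}\,\frac{\Gamma(\alpha/2)}{\Gamma(q/2)}\,
\frac{\Gamma\bigl((l+\zeta)/2\bigr)\,\Gamma\bigl((l+q-\zeta)/2\bigr)}
{\Gamma\bigl((l+\alpha+\zeta)/2\bigr)\,\Gamma\bigl((l+n-\zeta)/2\bigr)}.\]
The only pole of these functions in the strip $0\leqslant\re\zeta<q$ is
the simple pole of $c_0$ at $0$. Its residue is the area $\omega_n$ of
the unit sphere.

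\begin{lem}\label{l-phase}If\/ $\Delta(n,\alpha)\leqslant0$, then\/
$\re c_l(i\xi)\geqslant0$ for all\/ $l\geqslant0$ and all real\/
$\xi\ne0$. If\/ $\Delta(n,\alpha)>0$, then\/ $\re c_0(i\xi)<0$ for all
small\/ $\xi>0$.\end{lem}

\begin{proof}By conjugation we may assume that $y:=\xi/2>0$. Put
$p:=l/2$, and let $\beta_1\leqslant\beta_2$ be the numbers $\alpha/2$
and $q/2$ in increasing order, so that $\beta_1+\beta_2=n/2$. For
$x\geqslant0$,
\[\frac\partial{\partial x}\arg\Gamma(x+iy)=yH(x,y),\qquad
H(x,y):=\sum_{j\geqslant0}\frac1{(x+j)^2+y^2}.\]
Hence $c_l(i\xi)=|c_l(i\xi)|e^{-i\Theta}$, where
\[\Theta=y\int_0^{\beta_1}H(p+t,y)\,dt-y\int_{\beta_2}^{n/2}H(p+t,y)\,dt.\]
Since $H$ decreases in $x$, we have $\Theta>0$. Moreover
$y\int_0^1H(p+t,y)\,dt=\arg(p+iy)$, and so
\begin{equation}\label{Theta}
\Theta=\arg(p+iy)+yR,\qquad
R:=\int_1^{\beta_1}H(p+t,y)\,dt-\int_{\beta_2}^{n/2}H(p+t,y)\,dt.
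\end{equation}
Note that $H(x,0)=\psi'(x)$. For $p=0$ we therefore get
$\Theta=\pi/2+y\Delta+o(y)$ as $y\to0$, which proves the second
assertion.

For the first assertion it suffices to show that $R\leqslant0$. This is
clear if $\beta_1\leqslant1$, so let $\beta_1>1$. Write $x_j:=x+j$,
where $x>0$. Then
\[-\frac\partial{\partial x}\log H(x,y)\leqslant
\frac2{H(x,y)}\sum_j\frac1{x_j(x_j^2+y^2)}\leqslant
\frac2{H(x,0)}\sum_j\frac1{x_j^3}=-\frac\partial{\partial x}\log H(x,0).\]
The second step is Chebyshev's inequality with the weights $x_j^{-2}$,
applied to the decreasing sequence $1/x_j$ and the increasing sequence
$x_j^2/(x_j^2+y^2)$. Thus $H(x,y)/\psi'(x)$ is nondecreasing in $x$.
The quotient $\psi'(p+t)/\psi'(t)$ is nondecreasing in $t$, because
$\psi'$ is a sum of log-convex functions and hence is log-convex.
Therefore $r(t):=H(p+t,y)/\psi'(t)$ is positive and nondecreasing, and
\[R=\int_1^{\beta_1}r\psi'\,dt-\int_{\beta_2}^{n/2}r\psi'\,dt\leqslant
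r(\beta_1)\,\Delta(n,\alpha)\leqslant0.\qedhere\]
\end{proof}

\begin{lem}\label{l-pos}Suppose\/ $\Delta(n,\alpha)\leqslant0$. Let\/
$\sigma=g\lambda$, where\/ $g$ is bounded and\/ $\lambda$ is a regular
measure whose support does not contain\/ $0$. Then
\begin{equation}\label{pos}
2\re\int|x|^q\,\kappa\sigma(x)\,d\bar\sigma(x)\geqslant|\sigma(\R^n)|^2.
\end{equation}\end{lem}

\begin{proof}Since $\kappa\sigma$ is continuous, both sides of
(\ref{pos}) pass to the limit under mollification of $\sigma$. We may
therefore assume that $\sigma$ has a smooth density supported in a
compact annulus about $0$. On such densities both sides are continuous
in $L^2(m)$, so it suffices to treat finite sums of terms
\[\sigma=|x|^{-n}F(\log|x|)\,Y(x)\,m,\qquad F\in C_0^\infty(\R),\]
with spherical harmonics $Y$ orthonormal for the area measure.

Consider one term, of degree $l$. Put
$\widetilde F(\zeta):=\int F(t)e^{-\zeta t}\,dt$, and fix $b\in(0,q)$.
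By Fourier inversion and (\ref{power}),
\[|x|^q\kappa\sigma(x)=\frac{Y(x)}{2\pi}\int_{\R}c_l(\zeta)
\widetilde F(\zeta)|x|^\zeta\,d\xi,\qquad\zeta=b+i\xi.\]
This shows that distinct terms do not interact in (\ref{pos}), and that
\[\int|x|^q\kappa\sigma\,d\bar\sigma=\frac1{2\pi}\int_{\R}c_l(\zeta)\,
\widetilde F(\zeta)\,\overline{\widetilde F(-\bar\zeta)}\,d\xi.\]

If $l\geqslant1$, then $\sigma(\R^n)=0$. By Stirling's formula and the
rapid decay of $\widetilde F$, the line of integration can be moved to
$b=0$.

If $l=0$, the same shift applies to $c_0(\zeta)-\omega_n/\zeta$, which
has the same real part as $c_0$ on the imaginary axis. The remaining
term $\omega_n/\zeta$ contributes
\[\omega_n\int_{\R}\overline{F(t)}\int_{-\infty}^tF(t')\,dt'\,dt.\]
Twice its real part is
$\omega_n\bigl|\int F\,dt\bigr|^2=|\sigma(\R^n)|^2$.

In both cases the difference of the two sides of (\ref{pos}) equals
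\[\frac1\pi\int_{\R}\re c_l(i\xi)\,|\widetilde F(i\xi)|^2\,d\xi,\]
which is nonnegative by Lemma~\ref{l-phase}.\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th-complex}} and of the first
assertion of Theorem~{\rm\ref{th-real}}]
Let $\Delta\leqslant0$. By Theorem~\ref{th-equiv} it suffices to verify
(S), and we may take $y=0\notin E$. For $\sigma:=S\kappa_0$, relation
(\ref{S}) gives
\[\re\int|x|^q(\kappa_0+\kappa\sigma)\,d\bar\sigma=
-\int|x|^q\,|\kappa_0+\kappa\sigma|^2\re a\,d\lambda\leqslant0.\]
Since $|x|^q\kappa_0=1$, Lemma~\ref{l-pos} yields
$2\re\sigma(E)+|\sigma(E)|^2\leqslant0$. This means
$|1+\sigma(E)|\leqslant1$, as required.

Now let $\Delta>0$ and $\F=\C$. By Lemma~\ref{l-phase} and continuity
there is $\zeta=b+i\xi$ with $0<b<q/2$ and $\re c_0(\zeta)<0$. The
measure $\mu:=|x|^{\zeta-n}1_{\{|x|<1\}}\,m$ is bounded and admissible.
The part of the integral in (\ref{power}) over $|y|\geqslant1$ is
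bounded for $|x|<1$. Hence
\[\gamma_\mu(x)=\re c_0(\zeta)\,|x|^{b-q}+O(1),\qquad0<|x|<1.\]
Thus $\gamma_\mu^+$ is bounded, whereas $G(\mu)=-\infty$ because
$2b<q$. So (E) fails.\end{proof}

\section{Comments}

\begin{rem}Assertion (S) involves only regular measures, whereas (E),
(D) and (U) concern measures of possibly infinite standard energy. By
the proof of Lemma~\ref{l-Kelvin}, (S) implies that the Green function
of any medium is bounded in modulus by the Riesz kernel, see
(\ref{green}). This two-sided bound is what replaces the inequality
$0\leqslant g^\alpha_D\leqslant\kappa$ for the $\alpha$-Green kernel,
available when $\alpha\leqslant2$.\end{rem}

\begin{rem}\label{rem-gap}For $\F=\R$ we do not know whether the four
principles hold when $\Delta>0$ and $V\geqslant1/2$. Since $\Delta<0$
for $\alpha\leqslant2$ and for $\alpha\geqslant n-2$, all such pairs
have $n\geqslant8$ and $2<\alpha<n-2$.

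Among the even orders only $(n,\alpha)=(8,4)$ is left open. For
$\alpha=4$ this follows from $V(n,4)=4/n$. For even $\alpha\geqslant6$
and $n\geqslant\alpha+3$ we have $V(n,\alpha)<1/2$, because $V$
decreases in $n$, $V(9,6)=16/33$, and
\[\frac{V(\alpha+5,\alpha+2)}{V(\alpha+3,\alpha)}=
\frac{4(\alpha+3)(\alpha-1)}{(2\alpha+1)(2\alpha+3)}<1.\]
\end{rem}

\section{An example of a charged condenser at zero potential}
\label{sec-ex}

We complete the proof of Theorem~\ref{th-real} by constructing the
measures in (a) and (b).

\begin{exmp}\label{ex}Let $\alpha>1$ and $V:=V(n,\alpha)<1/2$; for
instance, take $n=9$ and $\alpha=4$. Let $E$ be the unit sphere, and
let $\omega$ be the uniform probability measure on it. At every point
of $E$,
\[\kappa\omega=\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma\bigl((n-1)/2\bigr)}
\int_0^\pi\Bigl(2\sin\frac t2\Bigr)^{\alpha-n}\sin^{n-2}t\,dt=V,\]
by the beta integral and the duplication formula. Define
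\[Sf:=-\frac1V\Bigl(\int f\,d\omega\Bigr)\,\omega,\qquad f\in C(E).\]
Then $\vartheta=1-1/V<-1$, so Lemma~\ref{l-nest} applies with $\F=\R$.
Each $\sigma_j=Sf_j$ is a multiple of $\omega$. Hence each $f_j$ is
constant on $E$, and therefore $f_j+\kappa\sigma_j=0$ on $E$.

The measure $\mu$ defined after Lemma~\ref{l-nest} is thus a sum of
uniform charges on the spheres $|x|=\delta^j$, $j\geqslant0$. It is
admissible and has total mass $1$. By (\ref{scaled}), its potential
vanishes on all these spheres, that is, everywhere on its support
except at the origin. This proves (a) and shows that (U) fails.

Since $|x|^q\kappa\mu(x)\to1$ as $|x|\to\infty$, there is a nonnegative
$\chi\in C_0^\infty(\R^n)$, supported in $|x|>1$, with
$\int\chi\,\kappa\mu\,dm>0$. For $\nu:=\mu-t\chi m$ the potential
$\kappa\nu$ is bounded $|\nu|$-a.e., and (\ref{mutual}) gives
\[\int\kappa\nu\,d\nu=-2t\int\chi\,\kappa\mu\,dm+t^2\dot E(\chi).\]
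This is negative for small $t>0$, which proves (b).

Finally, let $A_1$ and $A_2$ be the unions of the spheres on which
$\mu$ is positive and negative, respectively. Each consists of
infinitely many spheres. Otherwise one of $\kappa\mu^\pm$ would be
bounded. Since $\kappa\mu^+=\kappa\mu^-$ holds $|\mu|$-a.e., $\mu$
would then have finite standard energy, contrary to (\ref{classical}).
Thus $(A_1,A_2)$ is a condenser whose plates have closures meeting only
at the origin, and $\mu$ is a nonzero charge on it which keeps both
plates at potential zero.\end{exmp}

\end{document}
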